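\documentclass[twoside,10pt]{article}
\usepackage[hmargin=0.9in,height=9.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\def\hE{\mathbb{E}}\def\hR{\mathbb{R}}\def\hN{\mathbb{N}}
\def\hD{\mathbb{D}}\def\hU{\mathbb{U}}\def\hG{\mathbb{G}}
\def\bF{{\bf F}}\def\bG{{\bf G}}\def\bQ{{\bf Q}}\def\b1{{\bf 1}}
\def\cF{{\cal F}}\def\cG{{\cal G}}\def\cX{{\cal X}}
\def\fC{\mathfrak{C}}\def\fm{\mathfrak{m}}\def\fn{\mathfrak{n}}
\def\e{\varepsilon}\def\vr{\varrho}
\def\no{\smallskip\noindent}

\begin{document}

\title{\bf A Crandall--Liggett Theorem for Backward Stochastic\\ Differential Equations with Jumps, and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
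\maketitle

\begin{abstract}
For $p$-integrable terminal data, we solve backward stochastic differential equations driven by a Poisson random measure whose generator contains an arbitrary $m$-accretive operator on an arbitrary separable Banach space. Conversely, we prove that a filtration on which all such equations are solvable can be immersed in the filtration of a Poisson random measure. The converse rests on a duality between accretive operators and Markovian couplings. For $\alpha$-stable noise with $1<\alpha<2$, we also show that the implicit Euler scheme converges with order $\frac1\alpha-\frac12$, and that this order is optimal.
\end{abstract}

\section{Introduction}

Fix $T\in(0,\infty)$, a separable real Banach space $\hE$ and an $m$-accretive operator $A$ on $\hE$, possibly multivalued. This paper concerns the backward stochastic differential equation with jumps (BSDEJ)
\begin{equation}\label{BSDEJ}
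Y_t+\int_t^T AY_s\,ds\ \ni\ \xi+\int_t^T f(s,Y_s,U_s)\,ds-\int_{(t,T]}\int_\cX U_s(x)\widetilde N(ds,dx),\qquad t\in[0,T],
\end{equation}
where $\widetilde N$ is a compensated Poisson random measure of finite or infinite activity and $f$ is Lipschitz continuous. In this generality, neither the integral of $AY$ nor the stochastic integral need exist. As in the deterministic theory, a solution is a limit of the implicit Euler scheme.

The Lipschitz theory of backward equations is due to Pardoux and Peng \cite{PP}, and to Tang and Li \cite{TL} when jumps are present. Pardoux \cite{Pa} showed that monotonicity in $y$ can replace the Lipschitz condition. Briand et al.\ \cite{BDHPS} lowered the integrability of the data to $L^p$, $p>1$, and Yao \cite{Yao} and Kruse and Popier \cite{KP} did the same for equations with jumps. In these works the monotone generator is a continuous function on a Euclidean space and obeys a growth condition.

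For deterministic equations all of these restrictions are superfluous. By the theorem of Crandall and Liggett \cite{CL}, every $m$-accretive operator on every Banach space generates a unique evolution. This generality is what brings conservation laws in $L^1$ and Hamilton--Jacobi equations in the supremum norm into the theory. We ask whether backward stochastic equations can reach the same generality. The answer depends on the noise, and we determine exactly how.

\no{\bf Main Contributions.}

\no 1) On a Poisson filtration, \eqref{BSDEJ} is well posed for every $\hE$ and every $A$ (Theorem \ref{thm1}). There is no condition on the geometry of $\hE$, no continuity, growth, coercivity or compactness condition on $A$, and the closure of the domain of $A$ need not be convex. It\^o's formula and the Burkholder--Davis--Gundy inequality, on which \cite{Yao} relies, are unavailable here. We reduce instead to finite-state Markov chains.

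\no 2) This property characterizes Poisson noise. A separable filtration with trivial initial $\sigma$-field makes all $m$-accretive equations solvable {\it if and only if} it can be immersed in a Poisson filtration (Theorem \ref{thm2}). The key is an exact duality (Proposition \ref{prop_dual}): the largest discrepancy that an accretive equation can produce between two Markov chains equals the cost of their best Markovian coupling.

\no 3) When $f=0$ and $\xi$ is a regular function of a L\'evy process $L$, the scheme with $n$ steps has error $O\big(n^{-1/2}+\sqrt n\,E|L_{T/n}|\big)$, with constants that depend on neither $\hE$ nor $A$. This bound is attained for stable processes (Theorem \ref{thm3}). If the L\'evy measure has a finite $p$-th moment, the order is $\frac1p-\frac12$, which is positive precisely for $p<2$.

\smallskip
Our theorems do not contain those of \cite{Yao,KP}, which allow a Brownian term and a random monotone part. Here $A$ is deterministic, and Theorem \ref{thm2} shows that a Brownian term cannot be added at this level of generality.

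\no{\bf Relevant Literature.}

\no 1) The infinite-dimensional results known to us restrict the space or the operator. They treat subdifferentials on Hilbert spaces \cite{PR,MR}, variational equations in Gelfand triples \cite{Zh,MZ}, dissipative nonlinearities in a Hilbertian framework \cite{Co}, and perturbations of linear generators on UMD spaces \cite{LN,EHR}. The reduction of a BSDEJ to deterministic equations between jumps appears in \cite{CFJ}.

\no 2) The deterministic facts that we use come from \cite{CL,Be,CE,Ko}; see \cite{Ba}. The proof of Theorem \ref{thm3}\,(1) extends the recursion of \cite{CL,Ko}, which can be read as a comparison of two random clocks. Couplings of L\'evy measures were used for comparison principles in \cite{GMS}. For a deterministic failure of nonlinear product formulas, see \cite{KuP}.

\no 3) The coupling cost in Proposition \ref{prop_dual} is a bisimulation metric, whose fixed-point description is known \cite{CBW,CJN}. What we add is its dual description by accretive operators. Passing from good couplings to an immersion is modelled on Vershik's standardness criterion \cite{Ve,ES}. The operator in our lower bound comes from the hedging game of Kohn and Serfaty \cite{KS}.

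\smallskip
The remainder of this section fixes the notation and the notion of solution. Section \ref{sec:main} states the wellposedness theorem and its converse. Section \ref{sec:est} collects the a priori estimate, stability and duality, and Section \ref{sec:rate} gives the convergence rate. All proofs are in Section \ref{sec:proof}, apart from two lemmata in the Appendix.

\subsection{Notation and Preliminaries}

A filtration $\bF=\{\cF_t\}_{t\in[0,T]}$ is always complete and right-continuous, with $\cF_0$ trivial. We write $E_t=E[\,\cdot\,|\cF_t]$. We call $\bF$ a {\it Poisson filtration} if it is generated by a Poisson random measure $N$ on $(0,T]\times\cX$ with intensity $dt\,\nu(dx)$, where $\nu$ is a $\sigma$-finite measure on a countably generated measurable space $\cX$. In that case we fix a measurable weight $\kappa:\cX\to[0,1]$ such that $\nu_0:=\kappa\nu$ is finite. If $\nu$ is finite, as in \cite{Yao}, one may take $\kappa\equiv1$.

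For $p\ge1$ we use the following spaces of $\hE$-valued processes:

\no$\bullet$ $\hD^p$: adapted c\`adl\`ag processes $Y$ with $\|Y\|_{\hD^p}^p:=E\sup_t\|Y_t\|^p<\infty$;

\no$\bullet$ $\hG^p$: progressively measurable processes $g$ with $E\big(\int_0^T\|g_t\|dt\big)^p<\infty$;

\no$\bullet$ $\hU^p$: predictable fields $U$ with $\|U\|^p_{\hU^p}:=E\int_0^T\!\int_\cX\|U_t(x)\|^p\nu_0(dx)dt<\infty$.

\no We call $U$ the {\it jump field} of $Y$ if, almost surely, $Y_t-Y_{t-}=U_t(x)$ at every atom $(t,x)$ of $N$ with $\kappa(x)>0$. By the compensation formula, $Y$ has at most one jump field in $\hU^p$.

A partition $\Pi=\{0=t_0<\dots<t_n=T\}$ has steps $h_k=t_{k+1}-t_k$ and mesh $|\Pi|=\max_kh_k$.

\subsection{Accretive Operators}

A set $A\subset\hE\times\hE$ is {\it accretive} if $\|y-y'\|\le\|y-y'+\lambda(a-a')\|$ whenever $a\in Ay$, $a'\in Ay'$ and $\lambda>0$. It is {\it $m$-accretive} if, in addition, the nonexpansive maps $J_\lambda=(I+\lambda A)^{-1}$ are defined on all of $\hE$. An example is $\lambda(I-\Phi)$, where $\Phi:\hE\to\hE$ is nonexpansive and $\lambda>0$. Let $C_A$ be the closure of the domain of $A$, and set $|Ay|=\inf\{\|a\|:a\in Ay\}$. Then $\|J_\lambda y-y\|\le\lambda|Ay|$, so $J_\lambda y\to y$ as $\lambda\to0$ for $y\in C_A$.

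We quote the following facts, with time reversed, from \cite[Sections 4.1 and 4.2]{Ba}.

\begin{lem}\label{lem_det}
Let $A$ be $m$-accretive, $y_T\in C_A$ and $F\in L^1(0,T;\hE)$.

\no{\rm(1)} There is a continuous $y:[0,T]\to C_A$ such that the points $z_n=y_T$, $z_k=J_{h_k}\big(z_{k+1}+\int_{t_k}^{t_{k+1}}F\,ds\big)$ satisfy $\max_k\|z_k-y(t_k)\|\to0$ as $|\Pi|\to0$. It is called the mild solution of $-\dot y+Ay\ni F$, $y(T)=y_T$.

\no{\rm(2)} If $y'$ is a mild solution with right-hand side $F'$, then for $s\le t$
\[
\|y(s)-y'(s)\|\le\|y(t)-y'(t)\|+\int_s^t[y-y',F-F']\,dr .
\]
Here $[x,v]:=\inf_{\lambda>0}\lambda^{-1}(\|x+\lambda v\|-\|x\|)$ is sublinear in $v$, and $[x,v]\le\|x+v\|-\|x\|\le\|v\|$.

\no{\rm(3)} Let $A^j$ be $m$-accretive with $y_T\in C_{A^j}$, and suppose that $(I+\lambda A^j)^{-1}\to J_\lambda$ pointwise for each $\lambda>0$. Then the corresponding mild solutions converge uniformly to $y$.
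\end{lem}

\subsection{BSDEs with Accretive Generators}

Let $\bF$ be any filtration, $\xi\in L^1(\cF_T;C_A)$ and $g\in\hG^1$. The implicit scheme on $\Pi$ is
\begin{equation}\label{scheme}
Y^\Pi_n=\xi,\qquad Y_k^\Pi=J_{h_k}\Big(E_{t_k}\Big[Y^\Pi_{k+1}+\int_{t_k}^{t_{k+1}}g_s\,ds\Big]\Big).
\end{equation}
Since $J_{h_k}$ is nonexpansive, the schemes for two sets of data satisfy
\begin{equation}\label{contr0}
\|Y_k^\Pi-Y_k'^{\,\Pi}\|\le E_{t_k}\Big[\|\xi-\xi'\|+\int_{t_k}^T\|g_s-g'_s\|ds\Big].
\end{equation}

\begin{deff}
An adapted c\`adl\`ag process $Y$ with $Y_T=\xi$ is a mild solution of BSDE\,$(A,\xi,g)$ if
\begin{equation}\label{conv}
\max_kE\|Y^\Pi_k-Y_{t_k}\|\to0
\end{equation}
along some sequence of partitions with $|\Pi|\to0$. On a Poisson filtration, a pair $(Y,U)\in\hD^p\times\hU^p$ solves \eqref{BSDEJ} if $U$ is the jump field of $Y$ and $Y$ is a mild solution of BSDE\,$\big(A,\xi,f(\cdot,Y,U)\big)$.
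\end{deff}

\begin{rem}\label{rem_strong}
This notion extends the usual one. On any filtration, let $Y$ be c\`adl\`ag with $Y_t=E_t\big[\xi+\int_t^T(g_s-a_s)ds\big]$, where $a\in\hG^1$ and $a_s\in AY_s$, $ds\times dP$-a.s. Then $Y$ is a mild solution of BSDE\,$(A,\xi,g)$.
\end{rem}

\section{Main Results}\label{sec:main}

Given $p>1$, we make the following assumptions on $f:[0,T]\times\Omega\times\hE\times L^p(\nu_0;\hE)\to\hE$.

\no{\bf(H1)} The process $f(\cdot,y,u)$ is progressively measurable for each $(y,u)$, and $f(\cdot,0,0)\in\hG^p$.

\no{\bf(H2)} For some constant $c_f$, $\ \|f(t,y,u)-f(t,y',u')\|\le c_f\big(\|y-y'\|+\|u-u'\|_{L^p(\nu_0;\hE)}\big)$.

\begin{thm}\label{thm1}
Let $\bF$ be a Poisson filtration and let $A$ be an $m$-accretive operator on a separable Banach space $\hE$.

\no{\rm(1)} For $\xi\in L^1(\cF_T;C_A)$ and $g\in\hG^1$, BSDE\,$(A,\xi,g)$ has a unique mild solution, and \eqref{conv} holds along every sequence of partitions with $|\Pi|\to0$.

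\no{\rm(2)} Let $p\in(1,\infty)$ and $\xi\in L^p(\cF_T;C_A)$, and assume {\rm(H1)} and {\rm(H2)}. Then \eqref{BSDEJ} has a unique solution $(Y,U)\in\hD^p\times\hU^p$. The map $\xi\mapsto(Y,U)$ is Lipschitz, with a constant depending only on $p$, $T$, $c_f$ and $\nu_0(\cX)$.
\end{thm}

The theorem covers every maximal monotone operator on a separable Hilbert space. It also covers the entropy realization of $\operatorname{div}F(y)$ in $L^1(\hR^d)$ \cite{Cr}, and the viscosity realization of a continuous, possibly nonconvex, Hamiltonian $H(Dy)$ on continuous periodic functions \cite{CLi}.

To state the converse, let $\bF$ be {\it separable}. This means that $\cF_T$ is generated, up to null sets, by a random variable $\Xi$ with values in $\fC=\{0,1\}^\hN$. We say that $\bF$ is {\it immersible} in a filtration $\bG=\{\cG_t\}$, possibly on another probability space, if there is a $\cG_T$-measurable copy $\Xi'$ of $\Xi$ such that the map $\iota:\phi(\Xi)\mapsto\phi(\Xi')$ satisfies
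\begin{equation}\label{imm}
E[\iota\eta\,|\,\cG_t]=\iota E[\eta\,|\,\cF_t],\qquad \eta\in L^1(\cF_T),\ t\in[0,T].
\end{equation}
In words, $\bG$ contains a copy of $\bF$ whose martingales are $\bG$-martingales.

\begin{thm}\label{thm2}
For a separable filtration $\bF$ the following are equivalent.

\no{\rm(i)} For every separable $\hE$, every $m$-accretive $A$ and every $\xi\in L^1(\cF_T;C_A)$, BSDE\,$(A,\xi,0)$ has a unique mild solution, and \eqref{conv} holds along every sequence of partitions with $|\Pi|\to0$.

\no{\rm(ii)} For every separable $\hE$, every $m$-accretive $A$ and every bounded $\cF_T$-measurable $\xi$ with values in $A^{-1}0$, the points $Y_0^\Pi$ converge along at least one sequence of partitions with $|\Pi|\to0$.

\no{\rm(iii)} $\bF$ is immersible in a Poisson filtration.
\end{thm}

Martingales of a Poisson filtration are purely discontinuous and do not jump at predictable times. Both properties pass to immersible filtrations, which gives the following.

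\begin{cor}
If a separable filtration carries a nonconstant continuous martingale, or a martingale that can jump at a predictable time, then some BSDE\,$(A,\xi,0)$ with bounded $\xi$ has no mild solution.
\end{cor}

\begin{rem}
{\rm(1)} By Poisson embedding \cite{BM}, {\rm(iii)} holds for the natural filtration of a non-explosive marked point process with an intensity, such as a Hawkes process.

\no{\rm(2)} Condition {\rm(iii)} is stronger than the two martingale properties above. Let $\{{\cal H}_k\}_{k\le0}$ be a non-standard dyadic filtration with trivial tail \cite{Ve,ES}, and let $s_k\downarrow0$ as $k\to-\infty$. Reveal ${\cal H}_k$ at an independent uniform time in $(s_{k-1},s_k)$. The resulting filtration has both properties. It violates {\rm(iii)}, because {\rm(iii)} would make $\{{\cal H}_k\}$ immersible in the product-type filtration $\{\cG_{s_k}\}$.

\no{\rm(3)} The theorem quantifies over all spaces and operators. Particular classes, such as the subdifferentials in \cite{PR}, are solvable on other filtrations too.
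\end{rem}

\section{A priori Estimate, Stability and Duality}\label{sec:est}

In the next three propositions $\bF$ is a Poisson filtration.

\begin{prop}\label{prop_est}
The mild solutions $Y$ and $Y'$ for the data $(\xi,g)$ and $(\xi',g')$ satisfy
\begin{equation}\label{contr}
\|Y_t-Y'_t\|\le E_t[\zeta_t],\qquad\text{where }\ \zeta_t:=\|\xi-\xi'\|+\int_t^T\|g_s-g'_s\|ds .
\end{equation}
If the data lie in $L^p\times\hG^p$ with $p>1$, then $Y,Y'\in\hD^p$ have jump fields $U,U'\in\hU^p$. Moreover, for a constant $C$ depending only on $p$, $T$ and $\nu_0(\cX)$,
\begin{equation}\label{apriori}
E\Big[\sup_{s\in[t,T]}\|Y_s-Y'_s\|^p+\int_t^T\!\!\int_\cX\|U_s(x)-U'_s(x)\|^p\nu_0(dx)ds\Big]\le C\,E[\zeta_t^p].
\end{equation}
\end{prop}

\begin{prop}\label{prop_stab}
Let $A^j$ be $m$-accretive with $C_A\subset C_{A^j}$, and suppose that $(I+\lambda A^j)^{-1}\to J_\lambda$ pointwise for each $\lambda>0$. Then the mild solutions of BSDE\,$(A^j,\xi,g)$ converge to that of BSDE\,$(A,\xi,g)$, uniformly in probability. In particular, the Yosida penalizations converge.
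\end{prop}

For finite $\nu$, the solution has a description that does not mention the scheme \eqref{scheme}.

\begin{prop}\label{prop_path}
Let $\nu$ be finite, $\kappa\equiv1$ and $p>1$, and let the data lie in $L^p\times\hG^p$. The mild solution and its jump field form the only pair $(Y,U)\in\hD^p\times\hU^p$ with these properties: $Y_T=\xi$; $U$ is the jump field of $Y$; and almost surely, between consecutive atoms of $N$, the path of $Y$ is a mild solution of
\[
-\dot y+Ay\ni g_t+\int_\cX U_t(x)\nu(dx).
\]
\end{prop}

We turn to the duality behind Theorem \ref{thm2}. Let $Q=(q_{ik})$ be the rate matrix of a Markov chain without cycles on a finite set $S$, and put $q_i=-q_{ii}$. Let $S_*$ be the set of absorbing states, equipped with a metric $\vr\le1$. Given an $m$-accretive $A$ and a map $\psi:S_*\to A^{-1}0$, define $y:S\to\hE$ recursively by
\begin{equation}\label{chain}
y=\psi\ \text{ on }S_*,\qquad y(i)=J_{1/q_i}\Big(\sum_{k\ne i}\frac{q_{ik}}{q_i}\,y(k)\Big)\ \text{ for }i\notin S_* .
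\end{equation}
Thus $Qy(i)\in Ay(i)$ for all $i\in S$.

A {\it Markovian coupling} is a rate matrix $\bQ$ on $S\times S$ that acts as $Q$ on functions of either single coordinate. Its {\it cost} at $(i,j)$ is $E[\vr(Z_\infty,Z'_\infty)]$, where $(Z,Z')$ is the $\bQ$-chain started at $(i,j)$. Let $d(i,j)$ be the infimum of these costs.

\begin{prop}\label{prop_dual}
The infimum is attained, and
\[
d(i,j)=\sup\|y(i)-y(j)\|,
\]
where the supremum is over all $\hE$, all $m$-accretive $A$ and all $1$-Lipschitz maps $\psi:S_*\to A^{-1}0$. It suffices to take Lipschitz operators on finite-dimensional spaces with the maximum norm.
\end{prop}

\section{Convergence Rate of the Implicit Scheme}\label{sec:rate}

Let $L$ be a real integrable L\'evy process with mean zero, Gaussian coefficient $\sigma$ and L\'evy measure $\nu$. Let $\bF$ be its filtration and put $\mu(t):=E|L_t|$. Consider $g=0$ and $\xi=\phi(L_T)$, where
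\begin{equation}\label{phi}
\phi:\hR\to\hE\ \text{ is $1$-Lipschitz and }\ \sup_x|A\phi(x)|\le K<\infty .
\end{equation}
Write $Y^{(n)}$ for the scheme with $n$ equal steps. If $\sigma=0$, then $\bF$ is a Poisson filtration, so $Y_0^{(n)}\to Y_0$ by Theorem \ref{thm1}.

\begin{thm}\label{thm3}
{\rm(1)} Under \eqref{phi}, for all $n'\ge n$,
\[
\|Y_0^{(n)}-Y_0^{(n')}\|\le\frac{2KT}{\sqrt n}+90\sqrt n\,\mu(T/n).
\]
{\rm(2)} Let $L$ be $\alpha$-stable with $\alpha\in(1,2)$. There is $c_\alpha>0$ with the following property. For each $n$ one can find $\hE$, a Lipschitz $m$-accretive operator $A$ and a map $\phi$ satisfying \eqref{phi} with $K=0$, such that
\[
\|Y_0^{(n)}-Y_0\|\ge c_\alpha\sqrt n\,\mu(T/n)=c_\alpha\,\mu(T)\,n^{\frac12-\frac1\alpha}.
\]
\end{thm}

Suppose that $\sigma=0$ and $I_p:=\int|z|^p\nu(dz)<\infty$ for some $p\in[1,2)$. Splitting the jumps at the level $(hI_p)^{1/p}$ gives $\mu(h)\le3(hI_p)^{1/p}$, so the error is $O(n^{1/2-1/p})$. For $p=1$ this is the deterministic Crandall--Liggett rate.

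\section{Proofs}\label{sec:proof}

\no{\bf Proof of Remark \ref{rem_strong}:} Let $\|\cdot\|_1$ be the norm of $L^1(\Omega;\hE)$. If $a_{t_k}\in AY_{t_k}$, then
\[
Y_{t_k}=J_{h_k}\Big(E_{t_k}\Big[Y_{t_{k+1}}+\int_{t_k}^{t_{k+1}}(g_s+a_{t_k}-a_s)\,ds\Big]\Big),
\]
and hence
\begin{equation}\label{cons}
\|Y_{t_k}-Y_k^\Pi\|_1\le\|Y_{t_{k+1}}-Y^\Pi_{k+1}\|_1+\int_{t_k}^{t_{k+1}}\|a_s-a_{t_k}\|_1ds .
\end{equation}
Take the interior points of $\Pi$ on the grid $r+h\mathbb Z$. For almost every $r$, we have $a_{t_k}\in AY_{t_k}$ for all $0<k<n$. Averaged over $r\in(0,h)$, the sum over $k\ge1$ of the integrals in \eqref{cons} tends to $0$ with $h$, because translation is continuous in $L^1$. Suitable shifts $r$ therefore give \eqref{conv} for $k\ge1$. Finally, $Y_0\in C_A$ by right-continuity, and
\[
\|Y_0^\Pi-Y_0\|\le\|J_{h_0}Y_0-Y_0\|+\|Y_1^\Pi-Y_{t_1}\|_1+\int_0^{t_1}\|a_s\|_1ds\to0 .\tag*{$\Box$}
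\]

\no{\bf Proof of Theorem \ref{thm1}\,(1) and Proposition \ref{prop_est}:}

\no{\bf 1)} {\it We first single out a dense class of data.}
Fix times $0=s_0<\dots<s_r=T$, finitely many disjoint sets $\cX_j\subset\cX$ of finite measure, and an integer $\bar n$. The process
\[
\Theta_t:=\Big(\bar n\wedge N\big((s_{i-1}\wedge t,\,s_i\wedge t]\times\cX_j\big)\Big)_{i,j}
\]
is an $\bF$-Markov chain on a finite set $S$. Let $\theta\oplus(t,x)$ be the state reached from $\theta$ when $N$ has an atom at $(t,x)$. The generator of $\Theta$ is the bounded, piecewise constant matrix
\[
Q(t)v(\theta)=\int_\cX\big(v(\theta\oplus(t,x))-v(\theta)\big)\nu(dx).
\]
We call the data {\it simple} if $\xi=y_T(\Theta_T)$ and $g_t=G(t,\Theta_t)$ for such a chain, with $y_T:S\to C_A$ and $G$ bounded and measurable.

Any two such chains are functions of a third, and the variables $\Theta_t$ of all such chains generate $\cF_t$. Also, $\Theta_{s_i}$ is a function of $\Theta_t$ when $s_i\le t$. Approximating $\xi$ by finitely valued variables and $g$ by adapted step processes, we see that simple data are dense in $L^p(\cF_T;C_A)\times\hG^p$ for each $p\ge1$.

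\no{\bf 2)} {\it Next, we solve the equation for simple data.}
Let $A$ act componentwise on $\hE^S$ with the maximum norm; it remains $m$-accretive. By Lemma \ref{lem_det}\,(1), (2) and Picard iteration, there is a continuous $y:[0,T]\to\hE^S$ that is the mild solution of
\begin{equation}\label{finite}
-\dot y+Ay\ni F,\qquad y(T)=y_T,\qquad\text{with }F(t):=Q(t)y(t)+G(t).
\end{equation}
The process $Y_t:=y(t,\Theta_t)$ is adapted and c\`adl\`ag, and its jump field is $U_t(x)=y(t,\Theta_{t-}\oplus(t,x))-y(t,\Theta_{t-})$.

The transition matrices $P_{t,s}$ of $\Theta$ are contractions of $\hE^S$, and $\|P_{t,s}-I-\int_t^sQ(r)dr\|\le C(s-t)^2$. The scheme \eqref{scheme} is $Y_k^\Pi=y_k(\Theta_{t_k})$, where $y_n=y_T$ and
\[
y_k=J_{h_k}\Big(P_{t_k,t_{k+1}}y_{k+1}+\int_{t_k}^{t_{k+1}}P_{t_k,s}G(s)\,ds\Big).
\]
Let $z_k$ be the points of Lemma \ref{lem_det}\,(1) for \eqref{finite}. Then $\e_\Pi:=\max_k\sup_{s\in[t_k,t_{k+1}]}\|z_{k+1}-y(s)\|\to0$ as $|\Pi|\to0$, and
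\begin{align*}
\|y_k-z_k\|&\le\|y_{k+1}-z_{k+1}\|+\Big\|(P_{t_k,t_{k+1}}-I)z_{k+1}-\int_{t_k}^{t_{k+1}}Q(s)y(s)ds\Big\|+Ch_k^2\\
&\le\|y_{k+1}-z_{k+1}\|+C'h_k(|\Pi|+\e_\Pi).
\end{align*}
Summing over $k$ shows that $\max_k\|Y_k^\Pi-Y_{t_k}\|\to0$ uniformly in $\omega$ as $|\Pi|\to0$. Using partitions that contain $t$, we deduce \eqref{contr} for simple data from \eqref{contr0}.

\no{\bf 3)} {\it We pass to general data.}
Approximate $(\xi,g)$ in $L^1\times\hG^1$ by simple data, with solutions $Y^j$. By \eqref{contr} and Doob's weak-type inequality, $Y^j$ converges uniformly in probability to an adapted c\`adl\`ag process $Y$, and $\sup_tE\|Y^j_t-Y_t\|\to0$. Together with \eqref{contr0}, this gives \eqref{conv} along every sequence with $|\Pi|\to0$. The bound \eqref{contr} passes to the limit.

If $Y'$ is another mild solution, then $\max_kE\|Y_{t_k}-Y'_{t_k}\|\to0$ along its sequence of partitions. Taking the first grid point to the right of $t$, we get $Y_t=Y'_t$ from right-continuity and Fatou's lemma.

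\no{\bf 4)} {\it Finally, we estimate the jump fields.}
Take two sets of simple data, fix $t$, and put $M_s=E_s[\zeta_t]$. By \eqref{contr}, $\|Y_s-Y'_s\|\le M_s$ for $s\ge t$. Hence $\|U_s(x)-U'_s(x)\|\le M_s+M_{s-}$ at the atoms of $N$ with $s>t$. Doob's inequality, the compensation formula and Lemma \ref{lem_jump} give \eqref{apriori}.

If simple data converge in $L^p\times\hG^p$, then $(Y^j,U^j)$ is therefore Cauchy in $\hD^p\times\hU^p$. By the compensation formula, the limit of $U^j$ is the jump field of $Y$, and \eqref{apriori} persists. \hfill$\Box$

\no{\bf Proof of Theorem \ref{thm1}\,(2):} Let ${\cal H}$ be the set of progressively measurable $g$ with $g-f(\cdot,0,0)\in L^p(dt\times dP;\hE)$. It is contained in $\hG^p$, and it is complete for the distance given by $\|g-g'\|_\beta^p:=E\int_0^Te^{\beta s}\|g_s-g'_s\|^pds$, where $\beta>0$.

For $g\in{\cal H}$, let $(Y,U)$ correspond to $(\xi,g)$ and set $\Psi_\xi g:=f(\cdot,Y,U)\in{\cal H}$. Solutions of \eqref{BSDEJ} correspond exactly to fixed points of $\Psi_\xi$. By (H2), \eqref{apriori} and H\"older's inequality,
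\[
H(t):=E\int_t^T\|(\Psi_\xi g-\Psi_{\xi'}g')_s\|^pds\le CE\|\xi-\xi'\|^p+C\beta^{1-p}E\int_t^Te^{\beta(s-t)/2}\|g_s-g'_s\|^pds,
\]
with $C$ independent of $\beta$. We have $\|\Psi_\xi g-\Psi_{\xi'}g'\|_\beta^p=H(0)+\beta\int_0^Te^{\beta t}H(t)dt$ and $\beta\int_0^se^{\beta(s+t)/2}dt\le2e^{\beta s}$. Hence
\[
\|\Psi_\xi g-\Psi_{\xi'}g'\|^p_\beta\le Ce^{\beta T}E\|\xi-\xi'\|^p+3C\beta^{1-p}\|g-g'\|_\beta^p .
\]
For large $\beta$, the map $\Psi_\xi$ is a strict contraction whose fixed point is Lipschitz in $\xi$. We conclude by \eqref{apriori}. \hfill$\Box$

\no{\bf Proof of Proposition \ref{prop_stab}:} By \eqref{contr} we may assume that the data are simple. Let $y^j$ solve \eqref{finite} with $A^j$ in place of $A$. Compare it with the mild solution for $A^j$ and the fixed right-hand side $Qy+G$. Lemma \ref{lem_det}\,(2), (3) give
\[
\|y^j(t)-y(t)\|\le o(1)+C\int_t^T\|y^j(s)-y(s)\|ds,
\]
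and Gronwall's inequality applies. \hfill$\Box$

\no{\bf Proof of Proposition \ref{prop_path}:} For simple data, the stated properties are \eqref{finite} read along $\Theta$. For general data, take a subsequence of approximations along which, almost surely, $Y^j$ converges uniformly and $g^j+\int U^jd\nu$ converges in $L^1(0,T;\hE)$. The properties pass to the limit by Lemma \ref{lem_det}\,(2).

Let $(\bar Y,\bar U)$ be the difference of two pairs with these properties, and put $W_s(x)=\|\bar Y_{s-}+\bar U_s(x)\|-\|\bar Y_{s-}\|$. The field $W$ is predictable, $|W|\le\|\bar U\|$, and $[\bar Y_{s-},\int\bar U_sd\nu]\le\int W_sd\nu$. Apply Lemma \ref{lem_det}\,(2) between the atoms and add the jumps of $\|\bar Y\|$. This gives $\|\bar Y_t\|\le-\int_{(t,T]}\int_\cX W\,d\widetilde N$. The right-hand side has mean zero, so $\bar Y=0$ and then $\bar U=0$. \hfill$\Box$

\smallskip
The remaining proofs use the following consequence of accretivity, obtained by taking $\lambda=1/R$. If $\fm$ is a measure of total mass $R\in(0,\infty)$ and $v,v'$ are $\fm$-integrable, then
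\begin{equation}\label{couple}
\int(v-y)\,d\fm\in Ay,\quad\int(v'-y')\,d\fm\in Ay'\quad\Longrightarrow\quad\|y-y'\|\le\frac1R\int\|v-v'\|\,d\fm .
\end{equation}

\no{\bf Proof of Proposition \ref{prop_dual}:}

\no{\bf 1)} {\it Every coupling bounds the discrepancy.}
By \eqref{couple}, the function $D(i,j)=\|y(i)-y(j)\|$ satisfies $\bQ D\ge0$ for every Markovian coupling $\bQ$. Since $D\le\vr$ on $S_*\times S_*$, it follows that $D\le d$.

\no{\bf 2)} {\it We construct a coupling and dual potentials.}
Choose $R>2\max_iq_i$, and let $p_i$ be the $i$-th row of the stochastic matrix $I+Q/R$. For a pseudometric $\delta$ on $S$, write $W_\delta$ for the Kantorovich distance. Let $\delta_0=\vr$ on $S_*\times S_*$ and $\delta_0(i,j)=\b1_{\{i\ne j\}}$ elsewhere, and define $\delta_{l+1}(i,j)=W_{\delta_l}(p_i,p_j)$. Since $\delta_1\le\delta_0$, these pseudometrics decrease to a pseudometric $\delta$ with
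\[
\delta(i,j)=W_\delta(p_i,p_j),\qquad\delta=\vr\ \text{ on }S_*\times S_* .
\]
Let ${\bf p}$ be the stochastic matrix whose $(i,j)$-th row is an optimal coupling of $p_i$ and $p_j$. Then $\bQ=R({\bf p}-I)$ is a Markovian coupling with $\bQ\delta=0$. Its cost is therefore $\delta$, and $d\le\delta$.

By Kantorovich duality, there is a function $\gamma_{ij}$, $1$-Lipschitz for $\delta$, with $p_i\gamma_{ij}-p_j\gamma_{ij}=\delta(i,j)$. It satisfies $\gamma_{ij}(k)-\gamma_{ij}(l)=\delta(k,l)$ on the support of the optimal coupling. That support contains $(i,j)$, because $p_i(i)>\frac12$ and $p_j(j)>\frac12$. Therefore
\begin{equation}\label{pot}
\gamma_{ij}(i)-\gamma_{ij}(j)=\delta(i,j),\qquad Q\gamma_{ij}(i)=Q\gamma_{ij}(j).
\end{equation}

\no{\bf 3)} {\it We turn the potentials into an operator.}
Order $S$. Let $\hE$ have one coordinate for each pair $i<j$, and give it the maximum norm. For $\e>0$ and $k\in S$ set
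\[
x_k=\big(\gamma_{ij}(k)\big)_{i<j},\qquad\tilde x_k=x_k+\e\big(\b1_{\{k=i\}}-\b1_{\{k=j\}}\big)_{i<j},\qquad a_k=\sum_lq_{kl}x_l .
\]
Let $i<j$. By \eqref{pot}, the $(i,j)$-coordinate of $\tilde x_i-\tilde x_j$ is $\delta(i,j)+2\e$, and that of $a_i-a_j$ vanishes. Every other coordinate of $\tilde x_i-\tilde x_j$ has modulus at most $\delta(i,j)+\e$. So for $\lambda>2\max_k\|a_k\|/\e$, the map $\Phi(\tilde x_k):=\tilde x_k-a_k/\lambda$ is nonexpansive. Extend each of its coordinates to a $1$-Lipschitz function on $\hE$. Then $A:=\lambda(I-\Phi)$ is Lipschitz and $m$-accretive, and $A\tilde x_k=a_k$.

Put $\psi(k)=\tilde x_k$ for $k\in S_*$; these points are zeros of $A$. For $i\notin S_*$, the point $\tilde x_i+a_i/q_i$ lies within $2\e$ of $\sum_{k\ne i}q_{ik}\tilde x_k/q_i$. By \eqref{chain} and induction, $\|y(i)-\tilde x_i\|\le2\e|S|$. Thus
\[
\|y(i)-y(j)\|\ge\delta(i,j)-4\e|S| .
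\]
The map $\psi$ is $c$-Lipschitz for some $c=c(\e)\ge1$ that tends to $1$ as $\e\to0$. Replacing $(A,\psi)$ by $(c^{-1}A(c\,\cdot),c^{-1}\psi)$ divides $y$ by $c$. The supremum is therefore at least $\delta$. By 1) and 2) it equals $d=\delta$, and the coupling of 2) is optimal. \hfill$\Box$

\no{\bf Proof of Theorem \ref{thm2}:} The implication (i)$\Rightarrow$(ii) is clear.

Assume (iii). The identity \eqref{imm} extends to $\hE$-valued variables, so $\iota Y_k^\Pi$ is the scheme for $\iota\xi$ in $\bG$. By Theorem \ref{thm1} it converges to a c\`adl\`ag process $Y'$. As $\iota$ is an isometry on $L^1$, we have $Y'_t=\iota Y_t$ with $Y_t\in L^1(\cF_t;\hE)$, and \eqref{conv} holds for $Y$ along every sequence. The process $Y$ has the finite-dimensional laws of $Y'$, so it has a c\`adl\`ag modification. Uniqueness follows as in Theorem \ref{thm1}. This proves (i).

It remains to prove (ii)$\Rightarrow$(iii). Give $\fC$ the metric $\vr(\omega,\omega')=2^{-\min\{l:\,\omega_l\ne\omega'_l\}}$. Let $[\omega]_n$ be $\omega$ with all digits after the $n$-th set to $0$, and let $\fC_n=[\fC]_n$.

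\no{\bf 1)} {\it We attach a finite Markov chain to each partition.}
Let $\Pi$ have $n$ steps. Put $S_n=\fC_n$ and $\zeta_n=[\Xi]_n$. For $k=n-1,\dots,0$, round the conditional law of $\zeta_{k+1}$ given $\cF_{t_k}$ to a finite net $S_k$ of probability vectors on $S_{k+1}$. This yields an $\cF_{t_k}$-measurable variable $\zeta_k\in S_k$ with
\[
\sum_{s\in S_{k+1}}\big|P(\zeta_{k+1}=s\,|\,\cF_{t_k})-\zeta_k(s)\big|\le|\Pi|/n .
\]
Since $\cF_0$ is trivial, $\zeta_0$ is a constant, which we call $s_\Pi$.

Let $Z^\Pi$ be the chain on the disjoint union of the levels $S_k$ that starts at $s_\Pi$ and jumps from $s\in S_k$ to $s'\in S_{k+1}$ at rate $s(s')/h_k$. Its absorbing set is $\fC_n$. It has two properties.

\no(a) The law of the sequence of states visited by $Z^\Pi$ is within $|\Pi|$ of the law of $(\zeta_0,\dots,\zeta_n)$ in total variation.

\no(b) Let $\psi:\fC\to A^{-1}0$ be $1$-Lipschitz with $\psi(0)=0$. Let $Y^\Pi$ be the scheme for $\xi=\psi(\Xi)$, and let $y$ be given by \eqref{chain}. Then $\|Y^\Pi_k-y(\zeta_k)\|\le\eta_\Pi:=|\Pi|+2^{-n}$ for all $k$.

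\no Property (a) follows by summing the rounding errors. For (b), note that $\|y\|\le1$ because $J_\lambda0=0$. The error is at most $2^{-n}$ at level $n$, and it grows by at most $|\Pi|/n$ at each level.

\no{\bf 2)} {\it We build one equation that tests all pairs of partitions.}
Given $\Pi$ and $\Pi'$, with $n$ and $n'$ steps, take the union of the two chains. Keep their transient states disjoint, and let $\fC_{n\vee n'}$ be the common absorbing set. Put $d(\Pi,\Pi'):=d(s_\Pi,s_{\Pi'})$.

By Proposition \ref{prop_dual}, choose $(\hE_{\Pi\Pi'},A_{\Pi\Pi'},\psi_{\Pi\Pi'})$ for which $\|y(s_\Pi)-y(s_{\Pi'})\|\ge d(\Pi,\Pi')/2$. After a translation, $\psi_{\Pi\Pi'}(0)=0$ and hence $A_{\Pi\Pi'}0=0$. Extend $\psi_{\Pi\Pi'}$ to $\fC$ by composing it with the $1$-Lipschitz map $[\,\cdot\,]_{n\vee n'}$.

Let $\widehat\hE$ be the $\ell^\infty$-sum of these spaces over all pairs. Let $\widehat A$ act coordinatewise, on those points whose image lies in $\widehat\hE$. The coordinate resolvents are nonexpansive and fix $0$, so $\widehat A$ is $m$-accretive. The map $\psi=(\psi_{\Pi\Pi'})$ is $1$-Lipschitz from $\fC$ into $\widehat A^{-1}0$.

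Let $\hE$ be the smallest closed subspace that contains $\psi(\fC)$ and is invariant under the resolvents. It is separable, since $\lambda\mapsto J_\lambda y$ is continuous. The part $A$ of $\widehat A$ in $\hE$ is $m$-accretive. Take $\xi=\psi(\Xi)$. The scheme acts coordinatewise, so (b), applied to the coordinate $(\Pi,\Pi')$, gives
\[
\|Y_0^\Pi-Y_0^{\Pi'}\|\ge\tfrac12\,d(\Pi,\Pi')-\eta_\Pi-\eta_{\Pi'}\qquad\text{for all }\Pi,\Pi' .
\]
By (ii), after passing to a subsequence, there are partitions $\Pi_j$ with
\begin{equation}\label{summable}
|\Pi_j|\to0,\qquad\sum_jd(\Pi_j,\Pi_{j+1})<\infty .
\end{equation}

\no{\bf 3)} {\it We realize all the chains in one Poisson filtration.}
Let $Q^j$ be the rate matrix of $Z^{\Pi_j}$, and let $R_j$ bound its jump rates. Let $\bQ^j$ be an optimal Markovian coupling of the $j$-th and $(j+1)$-th chains. Take a Poisson random measure on $(0,\infty)\times\hN\times[0,1]^\hN$ with intensity $dt\otimes\sum_jR_j\delta_j\otimes{\rm Leb}$, and let $\bG$ be its filtration. Each atom carries a label and a sequence of independent uniform marks.

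We construct chains $Z^j$, started at $s_{\Pi_j}$, so that $Z^j$ uses only the atoms with labels at most $j$ and only their first $j$ marks. Obtain $Z^1$ by thinning the atoms with label $1$. Suppose that $Z^j$ has been constructed, with $\bG$-intensities $Q^j$. When $(Z^j,Z^{j+1})$ is at $(i,i')$, we use the $(j+1)$-th mark as follows.

\no$\bullet$ If $Z^j$ jumps to $k$, send $Z^{j+1}$ to $k'$ (possibly $k'=i'$) with probability $\bQ^j((i,i'),(k,k'))/Q^j(i,k)$.

\no$\bullet$ At an atom with label $j+1$, send $Z^{j+1}$ to $k'\ne i'$ with probability $\bQ^j((i,i'),(i,k'))/R_{j+1}$.

\no The pair then has $\bG$-intensities $\bQ^j$. Hence $Z^{j+1}$ has $\bG$-intensities $Q^{j+1}$, and each $Z^j$ is a $\bG$-Markov chain.

The final states $\Xi_j:=Z^j_\infty$ satisfy $E\vr(\Xi_j,\Xi_{j+1})=d(\Pi_j,\Pi_{j+1})$. By \eqref{summable} they converge almost surely to some $\Xi'$. By (a), $\Xi'$ has the law of $\Xi$.

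\no{\bf 4)} {\it We verify \eqref{imm}.}
Let $\psi:\fC\to\hR$ be $1$-Lipschitz with $\psi(0)=0$. Let $M$ be the c\`adl\`ag martingale $M_t=E_{t\wedge T}[\psi(\Xi)]$, $t\ge0$. Let $y_j$ be given by \eqref{chain} for the $j$-th chain with $A=0$. The $\bG$-Markov property gives $E[\psi(\Xi_j)|\cG_t]=y_j(Z^j_t)$. Therefore
\begin{equation}\label{lim1}
\big(y_j(Z_t^j),\Xi_j\big)\to\big(E[\psi(\Xi')|\cG_t],\Xi'\big)\quad\text{in probability.}
\end{equation}
The holding rates of $Z^j$ depend only on the level. So the level $k_j(t)$ of $Z^j_t$ is independent of the sequence of visited states. The arrival time at level $k$ is a sum of independent exponential variables, with mean $t_k$ and variance at most $T|\Pi_j|$. By Kolmogorov's inequality, $t_{k_j(t)}\to t$ in probability for $t<T$, and $t_{k_j(t)}=T$ with probability tending to one for $t>T$.

Property (b) with $A=0$ says that $|y_j(\zeta_k)-M_{t_k}|\le\eta_{\Pi_j}$. Combining this with (a), we find that the left-hand side of \eqref{lim1} converges in law to $(M_t,\Xi)$ whenever $t\ne T$ and $M_t=M_{t-}$ almost surely. Since $M_t$ is a Borel function of $\Xi$, it follows that
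\[
E[\psi(\Xi')|\cG_t]=\iota M_t
\]
for all but countably many $t$, and then for all $t$ by right-continuity. Taking $t=T$ shows that $\Xi'$ is $\cG_T$-measurable. Lipschitz functions of $\Xi$ are dense in $L^1(\cF_T)$, so \eqref{imm} holds. \hfill$\Box$

\no{\bf Proof of Theorem \ref{thm3}\,(1):} Put $h=T/n$ and $h'=T/n'\le h$.

\no{\bf 1)} {\it Suppose first that $\sigma=0$ and that $\nu$ is finite. We couple the two schemes.}
Let $b=\int|z|\nu(dz)$, so that $\mu(t)\le2tb$. We have $Y_k^{(n)}=u(kh,L_{kh})$, where $u(T,\cdot)=\phi$ and $u(t,x)=J_hE[u(t+h,x+L_h)]$. Let $m_h$ be $h^{-1}$ times the law of $(h,L_h)$. Then
\begin{equation}\label{gen}
\int\big(u(t+s,x+z)-u(t,x)\big)m_h(ds,dz)\in Au(t,x),\qquad t<T .
\end{equation}
Comparing with the constant terminal value $\phi(x)$ through \eqref{contr0} gives
\begin{equation}\label{bdry}
\|u(t,x)-\phi(x)\|\le K(T-t)+\mu(T-t)\le(K+2b)(T-t).
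\end{equation}
The same statements hold for the function $u'$ associated with $h'$.

Set $\Sigma=\sum_{s\le h}|L_s-L_{s-}|$ and $w_z=|z|/(|z|+\Sigma)$. Mecke's formula gives
\[
E[F(L_h);\Sigma>0]=h\int E[w_zF(z+L_h)]\,\nu(dz)
\]
for Borel $F\ge0$. Define measures on $\hR^2$ by
\[
k_h^z=E\big[w_z\delta_{(h,z+L_h)}+(1-w_z)\delta_0\big],\qquad m_h^0=h^{-1}E\big[\delta_{(h,L_h)};\Sigma=0\big].
\]
Each $k_h^z$ is a probability measure, and $m_h=\int k_h^z\nu(dz)+m_h^0$ away from the origin. Moreover,
\begin{align}
\iint|x-z|^2k_h^z(ds,dx)\nu(dz)+\int x^2\,m_h^0(ds,dx)
&=\int E\big[w_zL_h^2+(1-w_z)z^2\big]\nu(dz)+\frac1hE[L_h^2;\Sigma=0]\nonumber\\
&\le3bE[\Sigma]+2hb^2=5hb^2 .\label{cost}
\end{align}
Here we used $L_h^2\le2\Sigma^2+2h^2b^2$, the bounds $w_z\Sigma^2\le|z|\Sigma$ and $(1-w_z)z^2\le|z|\Sigma$, and $h\int E[w_z]\nu(dz)=P(\Sigma>0)$.

Now consider the finite measure
\[
\fm:=\int k_h^z\otimes k_{h'}^z\,\nu(dz)+m_h^0\otimes\delta_0+\delta_0\otimes m^0_{h'}
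\]
in the variables $(s,x,s',x')$, and let $R$ be its mass. Away from the origin its marginals are $m_h$ and $m_{h'}$. So $s$ and $s'$ have integral $1$, while $x$ and $x'$ have integral $0$. By \eqref{cost}, and since $s,s'\ge0$,
\[
\int(x-x')^2d\fm\le20hb^2,\qquad\int(s-s')^2d\fm\le h+h'\le2h .
\]

Let $(\tau_l,X_l,\tau'_l,X'_l)$ be the random walk from $0$ with step law $\fm/R$. Stop it at the first index $\fn$ at which $\tau$ or $\tau'$ equals $T$. Wald's identities give $E[\fn]/R=E[\tau_\fn]\le T$, and then
\[
E|X_\fn-X'_\fn|^2\le20Thb^2,\qquad E|\tau_\fn-\tau'_\fn|^2\le2Th .
\]
By \eqref{couple} and \eqref{gen}, $D_l=\|u(\tau_l,X_l)-u'(\tau'_l,X'_l)\|$ is a submartingale up to time $\fn$. By \eqref{bdry},
\[
D_l\le|X_l-X'_l|+(K+2b)(2T-\tau_l-\tau'_l),
\]
so the stopped submartingale is bounded in $L^2$. At time $\fn$ the last factor equals $|\tau_\fn-\tau'_\fn|$. Hence
\begin{equation}\label{cp}
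\|Y_0^{(n)}-Y_0^{(n')}\|=D_0\le E[D_\fn]\le\sqrt{20Th}\,b+(K+2b)\sqrt{2Th}\le\sqrt{Th}\,(2K+8b).
\end{equation}

\no{\bf 2)} {\it The general case follows by truncation.}
We may assume that $\mu(h)>0$. Write $L=L^1+L^2$, where $L^1$ is the compensated sum of the jumps of modulus greater than $2\mu(h)$. Let $b$ and $v$ be as in Lemma \ref{lem_fourier}. By \eqref{contr0}, replacing $\phi(L_T)$ by $\phi(L_T^1)$ changes the initial value of each scheme by at most $E|L_T^2|\le\sqrt{Tv}$. By \eqref{cp} and Lemma \ref{lem_fourier},
\[
\|Y_0^{(n)}-Y_0^{(n')}\|\le2\sqrt{Tv}+\sqrt{Th}\,(2K+8b)\le\frac{2KT}{\sqrt n}+(10+80)\sqrt n\,\mu(h).\tag*{$\Box$}
\]

\no{\bf Proof of Theorem \ref{thm3}\,(2):}

\no{\bf 1)} {\it The operator.}
Fix an integer $m\ge2$, and put $\delta=1/m$ and $\lambda=m^2/T$. Let $\hE$ be the space of continuous functions $w(r,q)$ on $\{-1,-1+\delta,\dots,1\}\times[-\infty,\infty]$, with the supremum norm. One may think of $q$ as a price quoted by one player, and of $r$ as the position of a second player who buys or sells $\delta$ units at that price.

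Put $Vw(r)=\inf_{q\in\hR}\{w(r,q)+\delta|q|\}$. Define $\Phi w(\pm1,q)=w(\pm1,q)$ and
\[
\Phi w(r,q)=\max_\pm\{Vw(r\pm\delta)\mp\delta q\}-\delta|q|\qquad\text{for }|r|<1 .
\]
The right-hand side is constant for large $q$ and for large $-q$. So $\Phi$ is a nonexpansive map of $\hE$, and $A:=\lambda(I-\Phi)$ is Lipschitz and $m$-accretive. Let
\[
\phi(x)(r,q)=rx+\delta\b1_{\{|r|<1\}}\big(|x-q|-|q|\big).
\]
This map is $1$-Lipschitz and $\phi(0)=0$. Since $V\phi(x)(r)=rx$, we have $\Phi\phi(x)=\phi(x)$. Thus \eqref{phi} holds with $K=0$.

\no{\bf 2)} {\it The scheme stays close to $\phi$.}
The resolvents fix $\phi(x)$. Also $\|E\phi(x+L_h)-\phi(x)\|\le\delta\mu(h)$, because $L$ is centered. Summing over the $n$ steps gives
\begin{equation}\label{up}
\|Y_0^{(n)}\|\le\frac nm\,\mu(T/n).
\end{equation}

\no{\bf 3)} {\it The solution does not.}
Consider the adapted processes that are continuous as maps $[0,T]\to L^1(\Omega;\hE)$, with the norm $\sup_tE\|Y_t\|$. A L\'evy filtration has no fixed times of discontinuity, so
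\[
(\Gamma Y)_t:=E_t\Big[e^{-\lambda(T-t)}\phi(L_T)+\int_t^T\lambda e^{-\lambda(s-t)}\Phi Y_s\,ds\Big]
\]
maps this space into itself. It is a contraction with constant $1-e^{-\lambda T}$. By variation of constants, its fixed point satisfies $Y_t=E_t[\xi-\int_t^TAY_sds]$. By \eqref{cons} the scheme converges to it, so it is a version of the mild solution.

Put $e(r)=\cos(\pi r/2)$ and $c=\cos(\pi\delta/2)\ge1-2\delta^2$, so that $e(r+\delta)+e(r-\delta)=2c\,e(r)$. Let
\[
\ell=\frac{m\,\mu(1/\lambda)}{18\,T},\qquad\chi(t)=\ell\,(T-t-1/\lambda)^+ .
\]
We claim that $\Gamma$ preserves the set of processes satisfying
\begin{equation}\label{sub}
VY_t(r)\ge rL_t+\chi(t)e(r)\quad\text{almost surely, for all }t\text{ and }r .
\end{equation}
This set is closed, and it contains $\phi(L_t)+\ell T$. For $r=\pm1$ the claim holds because $e(r)=0$ and $L$ is a martingale.

Let $|r|<1$, $q\in\hR$ and $s\ge t$. If $Y$ satisfies \eqref{sub}, then
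\[
\Phi Y_s(r,q)+\delta|q|\ge rL_s+c\chi(s)e(r)+\delta|L_s-q'|,
\]
where $q'$ is a constant depending on $s$, $r$ and $q$. The terminal value $\phi(L_T)(r,q)+\delta|q|$ obeys the same bound with $s=T$. A centered variable $X$ satisfies $E|X+x|\ge\max\{|x|,E|X|-|x|\}\ge\frac12E|X|$ for all $x$. Hence $E_t|L_s-q'|\ge\frac12\mu(s-t)$. Let $\vartheta$ be the minimum of $T-t$ and an exponential variable of rate $\lambda$. Since $0\le e\le1$, we obtain
\[
V(\Gamma Y)_t(r)\ge rL_t+e(r)\,E\Big[c\chi(t+\vartheta)+\frac\delta2\mu(\vartheta)\Big].
\]
If $T-t\le1/\lambda$, the expectation is at least $0=\chi(t)$. Otherwise $P(\vartheta\ge1/\lambda)=\exp(-1)>\frac13$. As $\mu$ is nondecreasing and $\chi$ is $\ell$-Lipschitz, the expectation is then at least
\[
\chi(t)-\frac\ell\lambda-2\delta^2\ell T+\frac\delta6\mu(1/\lambda)=\chi(t)-\frac{3\ell T}{m^2}+\frac{\mu(1/\lambda)}{6m}=\chi(t).
\]
This proves the claim, so the fixed point satisfies \eqref{sub}. In particular,
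\begin{equation}\label{low}
\|Y_0\|\ge VY_0(0)\ge\chi(0)=\ell T(1-m^{-2})\ge\frac m{24}\,\mu(T/m^2).
\end{equation}

\no{\bf 4)} {\it Choice of $m$.}
Let $\theta_0=48^{\alpha/(2\alpha-2)}$ and $m=\lceil\theta_0\sqrt n\,\rceil$, so that $\theta:=m/\sqrt n\in[\theta_0,2\theta_0]$. Since $\mu(t)=t^{1/\alpha}\mu(1)$, the bounds \eqref{up} and \eqref{low} give
\[
\|Y_0-Y_0^{(n)}\|\ge\Big(\frac{\theta^{1-2/\alpha}}{24}-\frac1\theta\Big)\sqrt n\,\mu(T/n)\ge\frac1{2\theta_0}\sqrt n\,\mu(T/n).\tag*{$\Box$}
\]

\appendix
\section{Appendix}

The first lemma is a scalar estimate in the spirit of the jump estimates of \cite{Yao}.

\begin{lem}\label{lem_jump}
Let $\bF$ be a Poisson filtration, $p>1$, $0\le\zeta\in L^p(\cF_T)$ and $M_t=E_t[\zeta]$. Then
\[
E\int_{(0,T]}\int_\cX(M_t^p+M_{t-}^p)\,\kappa(x)N(dt,dx)\le c_p\big(1+T\nu_0(\cX)\big)E[\zeta^p],
\]
where $c_p$ depends only on $p$.
\end{lem}

\no{\bf Proof:} For $x,y\ge0$ let $B(x,y)=y^p-x^p-px^{p-1}(y-x)\ge0$. For any partition, $E\sum_kB(M_{t_k},M_{t_{k+1}})=E[\zeta^p]-M_0^p$. Letting the mesh tend to $0$, Fatou's lemma gives $E\sum_tB(M_{t-},M_t)\le E[\zeta^p]$.

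Next, $y^p\le B(x,y)+px^{p-1}y$, so Young's inequality gives $y^p\le2B(x,y)+c'_px^p$. Since $\kappa\le1$, it remains to observe that
\[
E\int_{(0,T]}\int_\cX M_{t-}^p\,\kappa\,dN=\nu_0(\cX)\int_0^TE[M_t^p]\,dt\le T\nu_0(\cX)E[\zeta^p].\tag*{$\Box$}
\]

The second is a form of an estimate of Marcus and Rosi\'nski \cite{MaR}.

\begin{lem}\label{lem_fourier}
In the setting of Section \ref{sec:rate}, suppose that $\mu:=\mu(h)>0$, and put
\[
b=\int_{|z|>2\mu}|z|\,\nu(dz),\qquad v=\sigma^2+\int_{|z|\le2\mu}z^2\,\nu(dz).
\]
Then $hb\le10\mu$ and $hv\le25\mu^2$.
\end{lem}

\no{\bf Proof:} For $0<\theta\le1/(2\mu)$ we have $E\cos(\theta L_h)\ge1-\theta\mu\ge\frac12$. Hence
\[
h\Big(\frac{\sigma^2\theta^2}2+\int(1-\cos\theta z)\,\nu(dz)\Big)=-\log\big|Ee^{i\theta L_h}\big|\le2E[1-\cos(\theta L_h)].
\]
Integrate against $\theta^{-2}d\theta$ over $(0,1/(2\mu))$. The right-hand side contributes at most $\pi\mu$. On the left, use $\int_0^r(1-\cos s)s^{-2}ds\ge\frac13\min\{r,1\}$. This gives $hb+hv/(2\mu)\le3\pi\mu$, which implies both bounds. \hfill$\Box$

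\begin{thebibliography}{99}\small

\bibitem{Ba} V. Barbu, {\it Nonlinear Differential Equations of Monotone Types in Banach Spaces}, Springer, 2010.

\bibitem{Be} P. B\'enilan, {\it \'Equations d'\'evolution dans un espace de Banach quelconque et applications}, Th\`ese, Orsay, 1972.

\bibitem{BM} P. Br\'emaud and L. Massouli\'e, {\it Stability of nonlinear Hawkes processes}, Ann. Probab., 24 (1996).

\bibitem{BDHPS} P. Briand, B. Delyon, Y. Hu, E. Pardoux and L. Stoica, {\it $L^p$ solutions of backward stochastic differential equations}, Stochastic Process. Appl., 108 (2003).

\bibitem{CJN} S. Calo, A. Jonsson, G. Neu, L. Schwartz and J. Segovia-Aguas, {\it Bisimulation metrics are optimal transport distances, and can be computed efficiently}, arXiv:2406.04056.

\bibitem{CBW} D. Chen, F. van Breugel and J. Worrell, {\it On the complexity of computing probabilistic bisimilarity}, in FoSSaCS 2012, Springer.

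\bibitem{Co} F. Confortola, {\it Dissipative backward stochastic differential equations with locally Lipschitz nonlinearity}, arXiv:0704.0509.

\bibitem{CFJ} F. Confortola, M. Fuhrman and J. Jacod, {\it Backward stochastic differential equation driven by a marked point process: an elementary approach with an application to optimal control}, Ann. Appl. Probab., 26 (2016).

\bibitem{Cr} M. G. Crandall, {\it The semigroup approach to first order quasilinear equations in several space variables}, Israel J. Math., 12 (1972).

\bibitem{CE} M. G. Crandall and L. C. Evans, {\it On the relation of the operator $\partial/\partial s+\partial/\partial\tau$ to evolution governed by accretive operators}, Israel J. Math., 21 (1975).

\bibitem{CL} M. G. Crandall and T. M. Liggett, {\it Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math., 93 (1971).

\bibitem{CLi} M. G. Crandall and P.-L. Lions, {\it Viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc., 277 (1983).

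\bibitem{ES} M. \'Emery and W. Schachermayer, {\it On Vershik's standardness criterion and Tsirelson's notion of cosiness}, in S\'eminaire de Probabilit\'es XXXV, Springer, 2001.

\bibitem{EHR} E. H. Essaky, M. Hassani and C. E. Rhazlane, {\it Backward stochastic evolution inclusions in UMD Banach spaces}, arXiv:2204.13389.

\bibitem{GMS} N. Guillen, C. Mou and A. \'Swi\k{e}ch, {\it Coupling L\'evy measures and comparison principles for viscosity solutions}, Trans. Amer. Math. Soc., 372 (2019).

\bibitem{Ko} Y. Kobayashi, {\it Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups}, J. Math. Soc. Japan, 27 (1975).

\bibitem{KS} R. V. Kohn and S. Serfaty, {\it A deterministic-control-based approach to fully nonlinear parabolic and elliptic equations}, Comm. Pure Appl. Math., 63 (2010).

\bibitem{KP} T. Kruse and A. Popier, {\it BSDEs with monotone generator driven by Brownian and Poisson noises in a general filtration}, Stochastics, 88 (2016); corrections for $p<2$, ibid., 89 (2017).

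\bibitem{KuP} T. G. Kurtz and M. Pierre, {\it A counterexample for the Trotter product formula}, J. Differential Equations, 52 (1984).

\bibitem{LN} Q. L\"u and J. van Neerven, {\it Backward stochastic evolution equations in UMD Banach spaces}, arXiv:1812.05290.

\bibitem{MaR} M. B. Marcus and J. Rosi\'nski, {\it $L^1$-norm of infinitely divisible random vectors and certain stochastic integrals}, Electron. Comm. Probab., 6 (2001).

\bibitem{MR} L. Maticiuc and A. R\u a\c scanu, {\it Backward stochastic variational inequalities on random interval}, Bernoulli, 21 (2015).

\bibitem{MZ} Q. Meng and Q. Zhang, {\it The backward stochastic partial differential integral equations: solvability and comparison principle}, arXiv:2606.16237.

\bibitem{Pa} E. Pardoux, {\it Generalized discontinuous backward stochastic differential equations}, in Backward Stochastic Differential Equations, Pitman Res. Notes Math. 364, Longman, 1997.

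\bibitem{PP} E. Pardoux and S. Peng, {\it Adapted solution of a backward stochastic differential equation}, Systems Control Lett., 14 (1990).

\bibitem{PR} E. Pardoux and A. R\u a\c scanu, {\it Backward stochastic variational inequalities}, Stochastics Stochastics Rep., 67 (1999).

\bibitem{TL} S. Tang and X. Li, {\it Necessary conditions for optimal control of stochastic systems with random jumps}, SIAM J. Control Optim., 32 (1994).

\bibitem{Ve} A. M. Vershik, {\it The theory of decreasing sequences of measurable partitions}, St. Petersburg Math. J., 6 (1995).

\bibitem{Yao} S. Yao, {\it $\mathbb L^p$ solutions of backward stochastic differential equations with jumps}, Stochastic Process. Appl., 127 (2017).

\bibitem{Zh} X. Zhang, {\it On stochastic evolution equations with non-Lipschitz coefficients}, arXiv:math/0703260.

\end{thebibliography}

\end{document}
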